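\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\def\cO{{\mathcal{O}}}
\def\cC{{\mathcal{C}}}
\def\cY{{\mathcal{Y}}}
\def\PP{{\mathbb{P}}}

\title[Ordinary reduction of hyperelliptic curves over $2$-adic fields]{A short proof of the criterion for ordinary reduction of hyperelliptic curves over $2$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dokchitser and Morgan characterised good ordinary reduction of a $2$-adic hyperelliptic curve, and a class of its semistable degenerations, by the distances between branch points. We give a simpler proof, based on differentiating the Weierstrass equation at its branch points and on a direct computation of Frobenius on $H^1$ of the special fibre.
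\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a finite extension of $\mathbb{Q}_2$ and let $C/K$ be a hyperelliptic curve of genus $g\geq 2$. In odd residue characteristic, the semistable reduction of a hyperelliptic curve is governed by the distances between its branch points \cite{DDMM}. Over $K$ this fails in general, and the available descriptions involve field extensions and finer invariants (see e.g.\ \cite{FY,GP}). Dokchitser and Morgan \cite{DM} showed that the distances do detect good ordinary reduction, along with some of its degenerations; for genus $2$ see also \cite{DMa}. The purpose of this note is to simplify their proof.

\subsection{The criterion for ordinary reduction}
Write $\cO_K$ for the ring of integers of $K$, $k$ for the residue field, $v$ for the normalised valuation and $K^{nr}$ for the maximal unramified extension.

\begin{notation}[Properties $(\star)$ and $(\star\star)$]
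Let $c\in 1+4\cO_K$, and let $f\in\cO_K[x]$ be monic and squarefree of degree $2g+2$. The equation $y^2=cf(x)$ satisfies $(\star\star)$ if the roots of $f$ admit a partition into pairs $\{\alpha_i,\beta_i\}$, $1\leq i\leq g+1$, such that
\begin{itemize}
\item each $(x-\alpha_i)(x-\beta_i)$ has coefficients in $K^{nr}$,
\item $v(\alpha_i-\beta_i)\geq v(4)$ for each $i$,
\item any two roots from different pairs differ by a unit.
\end{itemize}
It satisfies $(\star)$ if moreover $v(\alpha_i-\beta_i)=v(4)$ for each $i$.
\end{notation}

\begin{theorem}[{\cite[Theorem 1.2]{DM}}]\label{thm:good}
A curve $C$ with an equation satisfying $(\star)$ has good ordinary reduction. When $|k|\geq g+1$, every $C$ with good ordinary reduction has such an equation.
\end{theorem}

\begin{notation}[Property $(\dagger)$]
The curve $C$ has reduction type $(\dagger)$ if it is semistable over $K$ and its stable model has geometric special fibre of one of two kinds:
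\begin{itemize}
\item an irreducible curve whose normalisation is ordinary, or
\item two rational curves crossing transversally in $g+1$ points.
\end{itemize}
\end{notation}

\begin{theorem}[{\cite[Theorem 1.4]{DM}}]\label{thm:main}
A curve $C$ with an equation satisfying $(\star\star)$ has reduction type $(\dagger)$. When $|k|\geq g+1$, every $C$ of reduction type $(\dagger)$ has such an equation.
\end{theorem}

We prove the two theorems together. As in \cite{DM}, the link between the roots and the reduction is an integral equation $F=y^2+Q(x)y-P(x)=0$ with $Q^2+4P=cf$. The main point is that, at the point $W_\alpha$ of $C$ above a root $\alpha$ of $f$,
\begin{equation}\label{eq:key}
cf'(\alpha)=-4\,F_x(W_\alpha).
\end{equation}
The left side measures the distance from $\alpha$ to its partner. The partial derivative on the right is integral, and is a unit exactly when $W_\alpha$ reduces to a smooth point. So \eqref{eq:key} gives both the bound $v(4)$ and the case of equality.

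\begin{remark}[Comparison with \cite{DM}]
There are three simplifications.
\begin{enumerate}
\item The identity \eqref{eq:key} replaces the Hensel factorisation of $f$. It also replaces the power series square root and the computation of completed local rings by which \cite{DM} passes from Theorem \ref{thm:main} to Theorem \ref{thm:good}.
\item Ordinarity is tested on the singular fibre itself, by squaring a \v{C}ech cocycle. This replaces the description of $2$-torsion on Jacobians in characteristic $2$, which \cite{DM} quotes, and the construction of equations for successive partial normalisations.
\item Raynaud's theorem on quotients of semistable models \cite{Ray} is not needed. An Euler characteristic suffices.
\end{enumerate}
We keep from \cite{DM} the passage through $y^2+Qy=P$, the use of the quotient by the hyperelliptic involution, and the choice of $Q$ with roots at the midpoints of the pairs. The substitutes have classical origins. For smooth curves Lemma \ref{lem:frob} is well known, and is dual to a computation of the Cartier operator (cf.\ \cite{SV,EP,CST}). The identity \eqref{eq:key} is a pointwise version of the relation between the discriminant of a Weierstrass equation and that of $Q^2+4P$ (cf.\ \cite[Section 2]{Liu96}).
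\end{remark}

\subsection{Double points of the stable model}
The same identity recovers the thickness of the double points. This is a by-product, and is not used in proving the theorems.

\begin{proposition}[{\cite[Proposition 1.5]{DM}}]\label{prop:thick}
For an equation satisfying $(\star\star)$, the nodes on the geometric special fibre of the stable model correspond bijectively to the pairs with $v(\alpha_i-\beta_i)>v(4)$. The node attached to such a pair has thickness $2(v(\alpha_i-\beta_i)-v(4))$ over $\cO_{K^{nr}}$.
\end{proposition}

\subsection{Layout}
Section \ref{sec:char2} contains two lemmas about the special fibre. The results above are proved in Section \ref{sec:proofs}.

\subsection{Notation and conventions}
We fix a uniformiser $\pi$ of $K$, extend $v$ to $\bar K$, and indicate reduction to $\bar k$ by a bar. A hyperelliptic curve over $K$ is smooth, projective and geometrically connected, and comes with a degree $2$ map to $\PP^1_K$. A \emph{node} is an ordinary double point.

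A \emph{Weierstrass equation} over a ring is an equation
\begin{equation}\label{eq:W}
F(x,y)=y^2+Q(x)y-P(x)=0,\qquad \deg Q\leq g+1,\quad \deg P\leq 2g+2.
\end{equation}
It defines a finite flat double cover of $\PP^1$, whose chart at infinity has coordinates $1/x$ and $z=y/x^{g+1}$. We call a Weierstrass equation over $\cO_K$ \emph{admissible} if $Q$ is monic of degree $g+1$ and $\overline{Q}$ is squarefree.

We use the following general facts.
\begin{itemize}
\item[(a)] A smooth projective curve $X/\bar k$ is ordinary if and only if Frobenius, the map induced by squaring on $\cO_X$, is surjective on $H^1(X,\cO_X)$ \cite{Serre}.
\item[(b)] The stable model of $C$, when it exists, is unique, projective and normal, and automorphisms of $C$ extend to it. It is smooth if and only if $C$ has good reduction \cite[Section 10.3]{Liu}.
\item[(c)] A projective $\cO_K$-scheme has a proper quotient by any involution, given locally by rings of invariants. The quotient map is finite and its geometric fibres are the orbits \cite[Expos\'e V, \S1]{SGA1}.
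\item[(d)] A proper flat $\cO_K$-scheme with a section, whose geometric fibres are projective lines, is isomorphic to $\PP^1_{\cO_K}$ \cite[\S3]{LK}.
\item[(e)] A finite surjection from a normal to a regular integral scheme of dimension $2$ is flat \cite[Theorem 23.1]{Mat}.
\end{itemize}

\section{Double covers in characteristic $2$}\label{sec:char2}

In this section $X$ is the curve defined by a Weierstrass equation \eqref{eq:W} over $\bar k$. It may be singular or reducible, and $Q$ may be zero.

\subsection{The action of Frobenius}

\begin{lemma}\label{lem:frob}
The space $H^1(X,\cO_X)$ has dimension $g$. Frobenius is surjective on it if and only if $Q$ is squarefree of degree at least $g$.
\end{lemma}

\begin{proof}
The functions on the overlap of the two charts are the $a+by$ with $a,b\in\bar k[x,x^{-1}]$. Modulo the functions on each chart, they have basis $y/x,\dots,y/x^g$. So $H^1(X,\cO_X)$ has dimension $g$, and the linear forms on it are
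\[
\lambda_u\colon a+by\longmapsto \text{coefficient of $x^{-1}$ in $ub$}\qquad (u\in\bar k[x],\ \deg u<g).
\]
Since $(a+by)^2=(a^2+b^2P)+b^2Qy$, the form $\lambda_u$ kills the image of Frobenius if and only if $uQb^2$ has no $x^{-1}$ term for any $b$. This says that $uQ$ has no terms of odd degree, i.e.\ that it is a square.

The image of Frobenius is a subspace, as $\bar k$ is perfect. It is therefore a proper subspace precisely when $uQ$ is a square for some nonzero $u$ of degree less than $g$, that is, when $Q$ is zero or has fewer than $g$ roots of odd multiplicity. As $\deg Q\leq g+1$, the lemma follows.
\end{proof}

\subsection{Nodal double covers}

\begin{lemma}\label{lem:nodal}
\textup{(i)} If $X$ has at worst nodes, then the components of its normalisation are all ordinary if and only if $Q$ is squarefree of degree at least $g$.

\textup{(ii)} If $Q$ is squarefree of degree $g+1$, then $X$ is a stable curve of one of the two kinds in $(\dagger)$.
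\end{lemma}

\begin{proof}
(i) Let $\nu\colon\widetilde X\to X$ be the normalisation. The sheaf $\nu_*\cO_{\widetilde X}/\cO_X$ consists of one copy of $\bar k$ at each node, so there is an exact sequence
\[
\bigoplus_{\text{nodes}}\bar k\longrightarrow H^1(X,\cO_X)\longrightarrow H^1(\widetilde X,\cO_{\widetilde X})\longrightarrow 0
\]
compatible with Frobenius. Frobenius is surjective on the first term. Hence it is surjective on the second if and only if it is on the third. Now apply (a) and Lemma \ref{lem:frob}.

(ii) Since $F_y=Q$ has degree $g+1$, the cover $X\to\PP^1$ is \'etale away from the roots of $Q$, including at infinity. Above a root $r$ there is a single point. If it is singular, then its tangent cone has the form $\eta^2+Q'(r)\xi\eta+b\xi^2=0$. This is a pair of distinct lines, as $Q'(r)\neq0$, so the point is a node.

If $X$ is irreducible, then it is stable since its arithmetic genus is $g\geq2$, and its normalisation is ordinary by (i). Otherwise $X$ has two components, each of degree $1$ over $\PP^1$ and so isomorphic to $\PP^1$. They meet exactly above the $g+1\geq3$ roots of $Q$, and again $X$ is stable.
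\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proofs of Theorems \ref{thm:good} and \ref{thm:main}}
We compare first $(\dagger)$, and then $(\star\star)$, with the existence of an admissible equation.

\begin{lemma}\label{lem:model}
If $C$ has reduction type $(\dagger)$ and $|k|\geq g+1$, then its stable model $\cC$ is defined by an admissible equation.
\end{lemma}

\begin{proof}
Let $\phi\colon\cC\to\cY$ be the quotient by the hyperelliptic involution $\iota$. Then $\cY$ is proper and flat over $\cO_K$ with generic fibre $\PP^1_K$. Its geometric special fibre $Y$ is connected. It is also reduced, since $A^\iota/\pi A^\iota$ injects into $A/\pi A$ for each $\iota$-stable affine open $\operatorname{Spec}A$ of $\cC$. By flatness $\chi(\cO_Y)=1$, so $H^1(Y,\cO_Y)=0$.

If $Y$ were reducible, it would have two components, both containing the images of the $g+1\geq3$ crossing points of $\cC_{\bar k}$. As $\phi$ is at most two-to-one, these components would meet in at least two points, forcing $H^1(Y,\cO_Y)\neq0$. So $Y$ is integral of arithmetic genus $0$, i.e.\ a projective line. Any $K$-point of $\cY$ extends to a section, and (d) gives $\cY\cong\PP^1_{\cO_K}$.

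We now write down the double cover in the usual way (cf.\ \cite{LK,Liu96}). By (e), $\phi$ is flat, so $\phi_*\cO_\cC/\cO_\cY$ is a line bundle. It is $\cO(-g-1)$ because $\chi(\cO_C)=1-g$. Since $H^1(\PP^1_{\cO_K},\cO(g+1))=0$, we get $\phi_*\cO_\cC=\cO\oplus\cO(-g-1)$. The second summand has generators $y$ and $y/x^{g+1}$ on the two charts, and expressing $y^2$ in the basis $1,y$ gives a Weierstrass equation \eqref{eq:W} for $\cC$.

By Lemma \ref{lem:nodal}(i), $\overline Q$ is squarefree of degree $g$ or $g+1$. If the degree is $g$, then since $|k|>g$ there is $a\in\cO_K$ with $Q(a)$ a unit. Translating by $a$ and exchanging the charts replaces $Q$ by $x^{g+1}Q(a+1/x)$, whose reduction is squarefree of degree $g+1$. Finally, scaling $y$ by a unit makes $Q$ monic.
\end{proof}

\begin{lemma}\label{lem:roots}
Let $y^2+Qy=P$ be an admissible equation for $C$, and write $Q^2+4P=cf$ with $f$ monic. Then $y^2=cf(x)$ is an equation for $C$ satisfying $(\star\star)$. It satisfies $(\star)$ if and only if the curve $X\colon y^2+\overline Qy=\overline P$ is smooth.
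\end{lemma}

\begin{proof}
We have $(2y+Q)^2=cf$ on $C$, so $y^2=cf(x)$ defines $C$ and $f$ is squarefree. Since $Q$ is monic of degree $g+1$, we have $c\equiv1\pmod4$, $f\in\cO_K[x]$ and $\overline f=\overline Q{}^2$. So each root $r_i$ of $\overline Q$ is the reduction of exactly two roots $\alpha_i,\beta_i$ of $f$. Roots in different pairs differ by a unit, and inertia preserves each pair. This gives the first and third conditions of $(\star\star)$.

Let $\alpha\in\{\alpha_i,\beta_i\}$. The point of $F=0$ above $\alpha$ is $W_\alpha=(\alpha,w)$ with $Q(\alpha)=-2w$, and $w$ is integral because $F$ is monic in $y$. Differentiating $cf=Q^2+4P$ gives
\[
cf'(\alpha)=-4wQ'(\alpha)+4P'(\alpha)=-4F_x(W_\alpha),
\]
which is \eqref{eq:key}. Now $f'(\alpha)$ is the product of the differences between $\alpha$ and the other roots, so
\begin{equation}\label{eq:val}
v(\alpha_i-\beta_i)=v(4)+v(F_x(W_\alpha))\geq v(4).
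\end{equation}
This proves $(\star\star)$. The point $W_\alpha$ reduces to the unique point of $X$ above $r_i$, where $\overline F_y=\overline Q$ vanishes. By the Jacobian criterion, equality holds in \eqref{eq:val} if and only if $X$ is smooth there. At all other points $X$ is \'etale over $\PP^1$, hence smooth.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:good} and \ref{thm:main}]
Suppose that $y^2=cf(x)$ satisfies $(\star\star)$. Put
\[
\gamma_i=\frac{\alpha_i+\beta_i}2,\qquad \delta_i=\frac{\alpha_i-\beta_i}4,\qquad Q=\prod_{i=1}^{g+1}(x-\gamma_i).
\]
The $\delta_i$ are integral, so the $\gamma_i=\alpha_i-2\delta_i$ are integral with distinct reductions. The pairs are the residue classes of roots of $f$, so Galois permutes them and $Q\in\cO_K[x]$. Moreover
\[
cf=c\prod_{i=1}^{g+1}\big((x-\gamma_i)^2-4\delta_i^2\big)\equiv Q^2\pmod 4.
\]
Thus $P=(cf-Q^2)/4$ lies in $\cO_K[x]$, and $y^2+Qy=P$ is an admissible equation for $C$. By Lemma \ref{lem:nodal}(ii) it defines the stable model, and $C$ has reduction type $(\dagger)$. If $(\star)$ holds, then the special fibre is also smooth by Lemma \ref{lem:roots}, so the reduction is good and ordinary.

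Conversely, suppose that $|k|\geq g+1$ and that $C$ has reduction type $(\dagger)$; this includes the case of good ordinary reduction. Lemmas \ref{lem:model} and \ref{lem:roots} give an equation satisfying $(\star\star)$, which satisfies $(\star)$ when the stable model is smooth.
\end{proof}

\begin{remark}
The size of $k$ was used only to ensure that a squarefree polynomial of degree $g$ over $k$ does not vanish on all of $k$. This is also true when $|k|=g-1$, since the one remaining root would lie in $k$ and be repeated. So both converses hold in that case too, for instance for genus $3$ curves over $\mathbb{Q}_2$.
\end{remark}

\subsection{Thickness of the double points}

\begin{proof}[Proof of Proposition \ref{prop:thick}]
Take the admissible equation for the stable model constructed above. By the proof of Lemma \ref{lem:roots}, the nodes are the points above those $r_i$ with $v(\alpha_i-\beta_i)>v(4)$. Let $R$ be the completion of $\cO_{K^{nr}}$, and let $B$ be the completed local ring of the model over $R$ at such a node. The thickness $n$ is defined by $B\cong R[[s,t]]/(st-\pi^n)$. The ideal of $B$ generated by the partial derivatives of a defining equation is a Fitting ideal of the module of continuous differentials, so it does not depend on the equation. Hence $n$ is the length of $A/F_xA$, where $A=B/F_yB$.

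Since $r_i$ is a simple root of $\overline F_y=\overline Q$, we have $A/\pi A=\bar k[y]/(y^2-\overline P(r_i))$. By completeness, $A$ is generated by two elements as an $R$-module. Evaluation at $W_{\alpha_i}$ and at $W_{\beta_i}$ gives two distinct $R$-algebra maps from $A$ to an algebraic closure of the fraction field of $R$. So $A$ is free of rank $2$, and its norm is the product of these two maps. By \eqref{eq:val},
\[
n=v\big(N_{A/R}(F_x)\big)=v\big(F_x(W_{\alpha_i})F_x(W_{\beta_i})\big)=2\big(v(\alpha_i-\beta_i)-v(4)\big).\qedhere
\]
\end{proof}

\end{document}
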